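\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\title{The Range of $O(nk)$ Average-Time Graph $k$-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can one $k$-color a uniformly random $k$-colorable graph on $n$ vertices, using an algorithm that is correct on every $k$-colorable input? Marcussen, Pyne, Rubinfeld, Shapira and Tauber recently achieved the optimal average runtime $O(nk)$ with a randomized algorithm, for $k\le n^{1/37}$. They asked whether the same bound can be achieved deterministically, and whether it holds for all $k$.

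We answer the first question positively and the second negatively. We give a \emph{deterministic} algorithm with average runtime $O(nk)$ for $k\le n^{c}$ and every $c<2/7$. If a polynomially small error probability is allowed on each input, the range grows to every $c<8/17$. If only queries to the graph are counted, the average complexity is $\Theta(nk)$ for all $2\le k\le n/\log^2 n$. The last range cannot be enlarged by more than a logarithmic factor: for a value $k\sim n/(2\log_2 n)$, every algorithm needs $\Omega(n^2)=\Omega(nk\log n)$ queries on average.
\end{abstract}

\section{Introduction}

Coloring a $k$-colorable graph with $k$ colors is NP-hard for $k\ge3$, but hard inputs are rare. Let $\cU$ be the uniform distribution over the $k$-colorable graphs with vertex set $[n]$. Dyer and Frieze~\cite{DF} obtained average runtime $O(n^2)$ over $\cU$ for constant $k$, and Ku\v{c}era~\cite{Kucera} obtained $O(n^2/k)$, plus preprocessing, for $k$ up to nearly $\sqrt n$.

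The best previous results we know of are due to Marcussen, Pyne, Rubinfeld, Shapira and Tauber~\cite{MPRST}. For $k\le n^{1/37}$ they gave a zero-error randomized algorithm with average runtime $O(nk)$ and a deterministic one with average runtime $O(nk\polylog n)$. For $k\le n^{1/3}$ they showed that zero-error algorithms need time $\Omega(nk)$. They posed two questions about these bounds: whether the logarithmic factors can be removed from the deterministic one, and whether the results extend to the entire range of $k$.

\subsection{Our Results}

As in~\cite{MPRST}, the input is an adjacency matrix, and reading one entry (a \emph{query}) takes constant time. Averages are over $G\sim\cU$ and the coins of the algorithm. Logarithms are to base $2$.

Our main result removes the randomness at no cost and raises the exponent from $1/37$ to any constant below $2/7$.

\begin{theorem}\label{thm:det}
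Fix $\eps>0$. For $2\le k\le\sqrt n/\log^2n$ there is a deterministic algorithm that properly $k$-colors every $k$-colorable graph and has average runtime
\[O\bigl(nk+k^{9/2+\eps}\bigr).\]
It makes $2nk+O(n\log k+k^4\log^2n)$ queries on average. In particular, for every $c<2/7$ there is a deterministic algorithm with average runtime $O(nk)$ for all $2\le k\le n^c$.
\end{theorem}

The term $k^{9/2+\eps}$ pays for a certificate that the output is proper. If we relax the zero-error requirement, a randomized test can replace this certificate, and the range comes close to $\sqrt n$.

\begin{theorem}\label{thm:rand}
Fix $\eps>0$. For $2\le k\le\sqrt n/\log^2n$ there is a randomized algorithm that, on every $k$-colorable graph, outputs a proper $k$-coloring with probability $1-O(n^{-20})$, and has average runtime $O(nk+k^{25/8+\eps})$. In particular, for every $c<8/17$, average runtime $O(nk)$ is achievable in this sense for all $2\le k\le n^c$.
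\end{theorem}

The exponents $9/2$ and $25/8$ come from fast matrix multiplication, which we use as a black box (Fact~\ref{fact:mm}). The resulting limits on $c$ are as follows.
\begin{center}
\begin{tabular}{l|cc}
Matrix multiplication used & Theorem~\ref{thm:det} & Theorem~\ref{thm:rand}\\\hline
Schoolbook & $1/5$ & $1/3$\\
Laser method~\cite{ADVXXZ} & $0.267$ & $0.444$\\
The bounds of~\cite{OpenAI,Uznanski,ABZ} & $2/7$ & $8/17$
\end{tabular}
\end{center}

The next theorem shows that $O(nk)$ is optimal in both settings, and determines the query complexity for much larger $k$.

\begin{theorem}\label{thm:query}
Let $2\le k\le n/\log^2n$.
\begin{enumerate}
\item[(a)] There is a deterministic algorithm, with no restriction on its runtime, that properly $k$-colors every $k$-colorable graph and makes $O(nk)$ queries on average.
\item[(b)] Any algorithm that properly $k$-colors $G\sim\cU$ with probability at least $2/3$ makes $\Omega(nk)$ queries on average.
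\item[(c)] If $k=o(\sqrt n)$, any algorithm that never errs on a $k$-colorable graph makes at least $(2-o(1))(k-1)n$ queries on average.
\end{enumerate}
\end{theorem}

By (c), the query bound of Theorem~\ref{thm:det} has the optimal leading constant when $k\to\infty$ and $k\le n^{2/7}$. Finally, we show that the $O(nk)$ bound does \emph{not} extend to all $k$. No complexity assumption is needed.

\begin{theorem}\label{thm:false}
Let $k=\lceil n/(2\log n-2\log\log n-3)\rceil$. Any algorithm that properly $k$-colors $G\sim\cU$ with probability at least $2/3$ makes $\Omega(n^2)=\Omega(nk\log n)$ queries on average.
\end{theorem}

\subsection{Related Work}

\paragraph{Average-case coloring.}
We follow the plan of~\cite{MPRST,MPRSThyper}: certify that a small core is uniquely colorable, and extend its coloring by excluding colors. Coloring by exclusion goes back to Turner~\cite{Turner}, and the comparison of $\cU$ with a planted model to Dyer and Frieze~\cite{DF}. Ku\v{c}era~\cite{Kucera} used common neighbors to recognize vertices of the same color. His test is correct on almost all graphs, after $O(k^4\log^3n)$ preprocessing. We use a signed form of his statistic. Coja-Oghlan~\cite{CO} obtained polynomial expected time for planted and semirandom colorings with $k$ up to a constant times $\sqrt n$. Our fallback algorithm has a similar purpose, but we need a bound on the second moment of its runtime.

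\paragraph{Certificates and correlations.}
The certificate of~\cite{MPRST} uses graph regularity and a core of $\Theta(k^9\log k)$ vertices. Ours uses an eigenvalue and $O(k^2\log n)$ vertices. Spectral and semidefinite certificates for independent sets in random graphs are standard; see~\cite{KV,FK}. Our randomized test combines the search for correlated vectors by matrix multiplication~\cite{Valiant} with Levin's strategy of dividing work among dyadic scales (see~\cite{Goldreich}).

\paragraph{Query lower bounds.}
Theorem~\ref{thm:query}(b) adapts the $\Omega(nk)$ bound for clustering with same-cluster queries~\cite{DKMR}. Part (c) adapts the fact that any two classes of a uniquely colorable graph induce a connected subgraph~\cite{HHR}. Theorem~\ref{thm:false} is related to the clique query problem of Feige, Gamarnik, Neeman, R\'acz and Tetali~\cite{FGNRT}. Alweiss, Ben Hamida, He and Moreira~\cite{ABHM}, using the martingale weights of~\cite{CFGH}, showed that finding a clique of size $(2-o(1))\log n$ in $G(n,1/2)$ takes $n^{2-o(1)}$ queries. R\'acz and Schiffer~\cite{RS} showed that finding a planted $t$-clique takes $\Omega(n^2/t^2)$ queries. Neither bound reaches $n^2/\log n$ at the sizes relevant here, so we need a sharper argument.

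\subsection{Open Problems}

We do not determine the largest $k$ for which average \emph{time} $O(nk)$ is possible. For bounded error, the natural next target is $k=n^{1/2-o(1)}$. Beyond $\sqrt n$ there is evidence that planted coloring is computationally hard~\cite{KVWX}.

For zero error there is a further obstacle. Take $G'\sim G(n,1/2)$, delete the edges inside the parts of a random $k$-partition, and run a zero-error algorithm on the result. If it leaves some pair inside one of its color classes unqueried, then $\chi(G')\ge k$, since otherwise that pair could be added as an edge without destroying $k$-colorability. Thus improving $2/7$ requires certifying $\chi(G(n,1/2))\ge k$ in time polynomially smaller than $k^{9/2}$. Is that possible?

\subsection{Roadmap}
Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:prelims} collects tools. Section~\ref{sec:props} establishes the structure of typical $k$-colorable graphs. The upper bounds are proved in Section~\ref{sec:alg} and the lower bounds in Section~\ref{sec:lb}.

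\section{Algorithm Overview and Proof Ideas}\label{sec:overview}

\subsection{The Coloring Algorithm}

The first stage has three phases.
\begin{enumerate}
\item \emph{Find seeds.} One rectangular matrix product sorts the first $\Theta(k\log n)$ vertices into $k$ sets, called seeds, each of size $\Theta(\log n)$.
\item \emph{Propagate.} Every other vertex scans all the seeds in parallel, and abandons a seed upon finding a neighbor in it. A wrong color is excluded after two queries on average, however long the seed is. The randomness of the input suffices for this, so no coins and no second layer of propagation are needed.
\item \emph{Certify.} We verify that the first $\Theta(k^2\log n)$ vertices induce a uniquely colorable graph. A second coloring would contain a large independent set spread over several of our classes. Such a set forces a large eigenvalue in a signed adjacency matrix. It also forces correlations between rows of that matrix, which a randomized test can find without reading the whole matrix.
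\end{enumerate}

This stage is run once and fails with probability $O(n^{-20})$. On failure we call a fallback algorithm whose runtime has second moment $O(n^6)$. By Cauchy--Schwarz, the fallback adds $o(1)$ to the average. In particular, we never need an exponentially small failure probability for the core. That requirement is what leads from the exponent $9$ to the exponent $36$ in~\cite{MPRST}.

\subsection{The Quadratic Lower Bound}

For the $k$ of Theorem~\ref{thm:false}, $\cU$ is close to $G(n,1/2)$, and a coloring contains an independent set $T$ whose size is within a constant of the maximum. To an algorithm making $\eta^2n^2/2$ queries we attach $n+1$ lists, each of $O(\eta n)$ vertices. Before it can query all pairs in $T$, some list must collect $\Omega(\log n)$ vertices of $T$. Up to that moment the queried pairs inside $T$ form a sparse graph, and a second-moment computation shows that they reveal little about $T$. So the lists do not collect vertices of $T$ much better than by chance.

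\section{Preliminaries}\label{sec:prelims}

We work on a RAM with $O(\log n)$-bit words and assume that $n$ is large. The notation $\tO$ hides powers of $\log n$. Put $s=n/k$, and let $\ell$ be the least multiple of $10$ exceeding $C_0\log n$, where $C_0$ is a sufficiently large absolute constant. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-20})$.

For distinct vertices $u,v$ let $x_{uv}=-1$ if $uv$ is an edge and $x_{uv}=1$ otherwise, and let $x_{uu}=0$. A graph is \emph{uniquely colorable} if it has exactly one proper $k$-coloring up to renaming the colors.

\subsection{The Planted Model}

For $A:[n]\to[k]$ write $A_i=A^{-1}(i)$ and $a_i=|A_i|$. In $G\sim\cB_A$, each pair with endpoints in different classes is an edge independently with probability $1/2$, and there are no other edges. Let $\cP$ be the uniform distribution over pairs $(A,G)$ such that $A$ is a proper coloring of $G$. Under $\cP$, the probability of $A$ is proportional to $2^{-\sum_i a_i^2/2}$, and given $A$ we have $G\sim\cB_A$.

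\subsection{Matrix Multiplication}

\begin{fact}[\cite{OpenAI,Uznanski}; see {\cite[Theorems 1.1 and 1.2]{ABZ}}]\label{fact:mm}
Let $\omega=9/4$ and $\beta=25/8$, and fix $\delta>0$. For matrices with $b$-bit integer entries, an $N\times N$ by $N\times N$ product can be computed deterministically in time $N^{\omega+\delta}\poly(b)$, and an $N\times N^2$ by $N^2\times N$ product in time $N^{\beta+\delta}\poly(b)$.
\end{fact}

The cited theorems bound tensor rank over every field. The form above follows as usual by fixing a rational bilinear identity, clearing denominators and recursing. Our proofs work for any valid exponents with $3\le\beta\le2\omega\le 6$. We take $\eps\le1$ and $\delta=\eps/4$. By considering $k\le n^{1/10}$ and $k>n^{1/10}$ separately, we have
\begin{equation}\label{eq:absorb}
\tO(k^{a+2\delta})=O(n+k^{a+\eps})\qquad\text{for fixed }0\le a\le6.
\end{equation}

\subsection{Concentration Inequalities}

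We use the Chernoff bounds for binomial and hypergeometric variables, and Hoeffding's inequality. In particular, independent uniform signs $\sigma_i$ satisfy $\Pr[\sum c_i\sigma_i\ge z]\le\exp(-z^2/(2\sum c_i^2))$.

\begin{fact}\label{fact:norm}
Let $M$ be a symmetric $m\times m$ matrix with zero diagonal. Suppose its entries above the diagonal are independent, and each is either identically zero or a uniform sign. Then its spectral norm satisfies $\Pr[\|M\|>10\sqrt m]\le e^{-m}$.
\end{fact}
\begin{proof}
The unit sphere has a $1/4$-net of at most $9^m$ points, and $\|M\|\le2\max|y^{\mathsf T}My|$ over this net. For each $y$, Hoeffding's inequality gives $\Pr[|y^{\mathsf T}My|>5\sqrt m]\le2e^{-25m/4}$. Take a union bound.
\end{proof}

\section{Properties of Most $k$-Colorable Graphs}\label{sec:props}

Throughout this section, $2\le k\le n/\log^2n$.

\subsection{Good partitions are unique}

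\begin{definition}\label{def:good}
Let $C_1,\dots,C_k$ partition the vertices of a graph $H$, and let $h=|V(H)|/k$. A set $I$ is \emph{scattered} if it is independent, $|I|=\lceil0.9h\rceil$, and $|I\cap C_i|\le0.61h$ for all $i$. The partition is \emph{good} if:
\begin{enumerate}
\item[(G1)] each $C_i$ is independent and has size $(1\pm0.01)h$;
\item[(G2)] each vertex has at least $0.4h$ neighbors in every class other than its own;
\item[(G3)] there is no scattered set.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
If the partition is good, then every independent set of size at least $0.9h$ lies inside one class, and $H$ is uniquely colorable.
\end{lemma}
\begin{proof}
Let $I$ be independent with $|I|\ge0.9h$. By (G3), $|I\cap C_i|>0.61h$ for some $i$, so $|C_i\setminus I|<0.4h$. By (G2), every vertex outside $C_i$ has a neighbor in $I$. Hence $I\subseteq C_i$.

Now take any proper $k$-coloring. Its classes of size at least $0.9h$ lie inside sets $C_i$, and no $C_i$ has room for two of them. Match each such class with the $C_i$ containing it, and match the remaining classes with the remaining $C_i$ arbitrarily. Every class is at most as large as its partner, and the remaining classes are strictly smaller. The total sizes agree, so every class equals its partner.
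\end{proof}

\subsection{The planted partition is good}

Say that $A$ is \emph{balanced on} $W\subseteq[n]$ if $|A_i\cap W|=(1\pm0.01)|W|/k$ for all $i$.

\begin{lemma}\label{lem:balance}
Under $\cP$, all $a_i$ are $(1\pm0.001)s$ except with probability $2^{-\Omega(s^2)}$. For each fixed $W$ with $|W|\ge k\ell$, w.o.p.\ $A$ is balanced on $W$.
\end{lemma}
\begin{proof}
Fix $i\ne j$ and condition on all other classes. This fixes $b=a_i+a_j$. The probability that $a_i-a_j=d$ is proportional to $\binom{b}{(b+d)/2}2^{-d^2/4}$. Comparing with the feasible value $d\in\{0,1\}$ shows that this probability is at most $2^{(1-d^2)/4}$. Since $s\ge\log^2n$, a union bound over $i$, $j$ and $|d|>0.001s$ proves the first claim. Given the sizes, $|A_i\cap W|$ is hypergeometric, and the Chernoff bound proves the second.
\end{proof}

\begin{lemma}\label{lem:good}
Let $|W|=kh$ with $h\ge\ell$, let $A$ be balanced on $W$, and let $G\sim\cB_A$. Except with probability $e^{-\Omega(h)}$, the sets $A_i\cap W$ form a good partition of $G[W]$, and each vertex of $W$ is adjacent to at least a $0.49$ fraction of every other class of this partition.
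\end{lemma}
\begin{proof}
Condition (G1) is immediate. The last assertion implies (G2), and fails with probability at most $n^2e^{-\Omega(h)}$. There are at most $n^h$ sets with the size and intersections required of a scattered set. Each contains at least $0.9h\cdot0.29h/2\ge0.13h^2$ pairs that cross between classes. So (G3) fails with probability at most $n^h2^{-0.13h^2}$. Both bounds are $e^{-\Omega(h)}$ because $h\ge C_0\log n$.
\end{proof}

\subsection{Transferring between models}

\begin{lemma}\label{lem:transfer}
Under $\cP$, w.o.p.\ $G$ is uniquely colorable. Every nonnegative function $f$ on graphs satisfies $\E_{\cU}f(G)\le(1+O(n^{-20}))\,\E_{\cP}f(G)$. In particular, the two laws of $G$ are at total variation distance $o(1)$.
\end{lemma}
\begin{proof}
Let $V_0=[k\ell]$. By the three preceding lemmas, w.o.p.\ $A$ is balanced on $V_0$ and $G[V_0]$ is uniquely colorable. Given balance, except with probability $nk2^{-0.99\ell}$, every $v\notin V_0$ has a neighbor in $A_i\cap V_0$ for all $i\ne A(v)$. Then $G$ is uniquely colorable.

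Let $N$ be the number of $k$-colorable graphs, let $Z(G)$ be the number of proper colorings $[n]\to[k]$ of $G$, and let $Z=\sum_GZ(G)$. A $k$-colorable graph has a proper coloring that uses all $k$ colors, so $Z(G)\ge k!$, with equality if $G$ is uniquely colorable. The first claim therefore gives $k!N/Z\ge1-O(n^{-20})$. Hence $1/N\le(1+O(n^{-20}))Z(G)/Z$ for each $k$-colorable $G$, and $Z(G)/Z$ is the probability of $G$ under $\cP$.
\end{proof}

\section{$k$-Coloring in Average $O(nk)$ Time}\label{sec:alg}

Unless stated otherwise, $2\le k\le\sqrt n/\log^2n$ in this section, so that
\begin{equation}\label{eq:range}
s\ge k\log^4n\qquad\text{and}\qquad s^2\ge n\log^4n.
\end{equation}
Set $h=k\ell$ and $m=kh=k^2\ell$, and note that $h^2=m\ell$ and $2m\le n$. We use the fixed vertex sets
\[V_0=[k\ell],\qquad W=[m]\supseteq V_0,\qquad Y=\{m+1,\dots,2m\}.\]
We call $W$ the core.

\subsection{Algorithmic Subroutines}

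\subsubsection{Finding seeds}

\noindent\textbf{Procedure \textsc{Seeds}.} For all distinct $u,v\in V_0$ compute $\sum_{y\in Y}x_{uy}x_{vy}$, and link $u$ with $v$ if this sum is at least $h/2$. If the links form exactly $k$ connected components on $V_0$, return them as $D_1,\dots,D_k$. Otherwise fail.

\begin{lemma}\label{lem:seeds}
\textsc{Seeds} runs in time $\tO(k^{\beta+\delta})$. Under $\cP$, w.o.p.\ it returns the sets $A_i\cap V_0$ in some order.
\end{lemma}
\begin{proof}
The sums are entries of a $k\ell\times k^2\ell$ by $k^2\ell\times k\ell$ product, which splits into $\ell^3$ rectangular products as in Fact~\ref{fact:mm} with $N=k$.

Fix $A$ balanced on $V_0$ and on $Y$. For fixed $u,v$ the terms $x_{uy}x_{vy}$ are independent. A term equals $1$ if $u,v,y$ share a class, and is a uniform sign otherwise. So the mean of the sum is at least $0.99h$ if $A(u)=A(v)$, and is $0$ otherwise. A deviation of $0.4h$ has probability at most $2e^{-0.08h^2/m}=2e^{-0.08\ell}$. Take a union bound over $u,v$.
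\end{proof}

\subsubsection{Expanding from the seeds}

\noindent\textbf{Procedure \textsc{Propagate}.} The input is a partition $D_1,\dots,D_k$ of $V_0$. Fail if some $|D_i|<0.9\ell$. Give color $i$ to the vertices of $D_i$. For each $v\notin V_0$, start with a linked list of $k$ live colors, and for $j=1,\dots,0.9\ell$ do the following.
\begin{enumerate}
\item For each live color $i$, query $v$ with the $j$-th smallest vertex of $D_i$, and delete $i$ if they are adjacent.
\item If exactly one color is live, assign it to $v$ and move to the next vertex.
\end{enumerate}
Fail if some vertex receives no color.

\begin{lemma}\label{lem:prop}
Let $2\le k\le n/\log^2n$.
\begin{enumerate}
\item[(a)] Suppose $G$ is $k$-colorable and every proper $k$-coloring of $G$ induces the partition $D_1,\dots,D_k$ on $V_0$. Then any coloring returned by \textsc{Propagate} is proper.
\item[(b)] Suppose $A$ is balanced on $V_0$, $G\sim\cB_A$ and $D_i=A_i\cap V_0$. Then \textsc{Propagate} returns $A$ w.o.p., and in expectation it makes at most $n(2k+\log k+1)$ queries and takes time $O(nk)$.
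\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a proper coloring and rename its colors so that $D_i$ has color $i$. The color that it gives to $v$ is never deleted, so the procedure returns this coloring or fails.

For (b), fix $v$. The color $A(v)$ is never deleted. Each other color is deleted in each round with probability $1/2$, so it costs at most $2$ queries in expectation. The color $A(v)$ costs one query per round, and the expected number of rounds is at most $\sum_{j\ge0}\min\{1,k2^{-j}\}\le\log k+3$. The probability that some vertex is left uncolored is at most $nk2^{-0.9\ell}$.
\end{proof}

This already gives the upper bound on queries.

\begin{proof}[Proof of Theorem~\ref{thm:query}(a)]
Read $G[V_0]$, using at most $k^2\ell^2=O(nk)$ queries. If it is uniquely colorable, run \textsc{Propagate} on its color classes. If it is not, or if \textsc{Propagate} fails, read all of $G$ and color it by exhaustive search. Lemma~\ref{lem:prop}(a) gives correctness. Under $\cP$, w.o.p.\ the seeds are the sets $A_i\cap V_0$ and \textsc{Propagate} succeeds. Lemmas~\ref{lem:prop}(b) and~\ref{lem:transfer} now bound the average number of queries.
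\end{proof}

\subsubsection{The fallback}

\noindent\textbf{Procedure \textsc{Fallback}.}
\begin{enumerate}
\item For each vertex $u$, let
\[N_u=\Bigl\{v\ne u:\ \sum_{w\in[n]}x_{uw}x_{vw}\ge s/2\Bigr\},\]
and let $K_u$ be the set of vertices with no neighbor in $N_u$. Among the sets $K_u$ that are independent and have size at least $0.9s$, keep one copy of each inclusion-maximal set. If the kept sets partition $[n]$ into $k$ parts, return this partition.
\item Otherwise, for $b=0,1,\dots,n$, enumerate all choices of $k$ tuples in $[n]^\ell$ together with $b$ exceptional vertices and colors for them. Give each other vertex the least color $i$ such that it has no neighbor in the $i$-th tuple (color $1$ if there is none). Return the first proper coloring found.
\end{enumerate}

\begin{lemma}\label{lem:fallback}
\textsc{Fallback} properly colors every $k$-colorable graph, and its runtime $T$ satisfies $\E_\cP[T^2]=O(n^6)$.
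\end{lemma}
\begin{proof}
Only proper colorings are returned, and level $b=n$ tries all colorings. Step 1 takes time $O(n^3)$. Step 2, up to and including level $b$, takes time $O(n^{k\ell+2b+2})$. In particular $T\le n^{O(n)}$, so by Lemma~\ref{lem:balance} and~\eqref{eq:range}, the maps $A$ that are not balanced on $[n]$ contribute $o(1)$ to $\E[T^2]$. Fix a balanced $A$ and let $G\sim\cB_A$.

\paragraph{Step 1 fails with probability $e^{-\Omega(s)}$.}
By Lemma~\ref{lem:good} we may assume that $A$ is a good partition of $G$. By Lemma~\ref{lem:unique}, it then suffices that each $A_i$ occurs among the sets $K_u$. Fix $i$ and split $A_i$ into two nearly equal parts $F$ and $F'$. Except with probability $n2^{-|F|}$, every vertex outside $A_i$ has a neighbor in $F$. For $u\in F'$ and $v\notin F'$, put
\[\xi_{uv}=\sum_{w\notin A_i}x_{uw}x_{vw}.\]
Call $u$ typical if $|\xi_{uv}|\le0.1s$ for all $v\notin F'$. Under $\cB_A$, condition only on the pairs that do not meet $F'$. Whether $u$ is typical then depends only on the pairs from $u$ to $[n]\setminus A_i$. So these events are independent over $u\in F'$, and each has probability at least $1-2ne^{-0.005s^2/n}\ge1/2$. Hence a typical $u$ exists except with probability $2^{-|F'|}$.

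Take a typical $u$. For $v\in F$ the sum defining $N_u$ equals $a_i-2+\xi_{uv}>s/2$. For $v\notin A_i$, by (G2) it is at most $(1.01s-0.8s+1)+0.1s<s/2$. Thus $F\subseteq N_u\subseteq A_i$, and so $K_u=A_i$. A union bound over $i$ proves the claim.

\paragraph{Step 2 stops early.}
Call $v$ weak if it has fewer than $a_j/4$ neighbors in $A_j$ for some $j\ne A(v)$, and let $B$ be the number of weak vertices. Draw the $j$-th tuple at random from $A_j^\ell$. With probability at least $1-nk(3/4)^\ell>0$, every vertex that is not weak has a neighbor in each tuple except that of its own class. Making the weak vertices exceptional shows that Step 2 stops by level $B$.

Fix distinct vertices $v_1,\dots,v_b$ and colors $j_p\ne A(v_p)$, and let $S=\sum_pa_{j_p}\ge0.99bs$. If each $j_p$ witnesses that $v_p$ is weak, then
\[\sum_{p=1}^b\sum_{w\in A_{j_p}}x_{v_pw}\ge S/2.\]
The left side is a combination of independent signs whose coefficients lie in $\{1,2\}$ and sum to $S$. So the inequality holds with probability at most $e^{-S/16}$. It follows that $\Pr[B\ge b]\le n^{2b}e^{-0.06bs}$.

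Step 2 runs only if Step 1 fails. Separating $B=0$ from $B\ge1$, the second moment of its runtime is at most
\[O(n^{2k\ell+4})\Bigl(e^{-\Omega(s)}+\sum_{b\ge1}n^{6b}e^{-0.06bs}\Bigr)=o(1),\]
because $k\ell\log n=o(s)$ by~\eqref{eq:range}.
\end{proof}

\subsection{The Deterministic Algorithm}

Given a partition $C_1,\dots,C_k$ of the core, define the $m\times m$ matrix $M$ by $M_{uv}=0$ if $u$ and $v$ share a class, and $M_{uv}=x_{uv}$ otherwise. If $I$ is scattered, then $|I|=0.9h$ and
\begin{equation}\label{eq:scattered}
(M\one_I)_u\ge0.9h-0.61h=0.29h\qquad\text{for every }u\in I.
\end{equation}

\noindent\textbf{Procedure \textsc{Certify}.} Let $p$ be the least power of two with $p\ge\log m$. Accept if (G1) and (G2) hold in $G[W]$ and $\tr(M^p)\le(h/4)^p$. Otherwise fail.

\begin{lemma}\label{lem:certify}
\textsc{Certify} runs in time $\tO(k^{2\omega+2\delta})$ and accepts only good partitions. Under $\cP$, it accepts the partition $(A_i\cap W)_i$ w.o.p.
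\end{lemma}
\begin{proof}
Checking (G1) and (G2) takes time $O(m^2)$. We obtain $M^p$ by $\log p$ squarings of matrices with $O(\log^2n)$-bit entries. Since $p$ is even and $m\le2^p$,
\[\|M\|^p\le\tr(M^p)\le(2\|M\|)^p.\]
Acceptance therefore implies $\|M\|\le h/4$, while by~\eqref{eq:scattered} a scattered set would give $\|M\|\ge0.29h$. For the planted partition, (G1) and (G2) hold w.o.p.\ by Lemmas~\ref{lem:balance} and~\ref{lem:good}. By Fact~\ref{fact:norm}, w.o.p.\ $2\|M\|\le20\sqrt m=20h/\sqrt\ell\le h/4$.
\end{proof}

\noindent\textbf{The algorithm.} Run \textsc{Seeds}, then \textsc{Propagate}, and then \textsc{Certify} on the resulting partition of $W$. If none of them fails, return the coloring found by \textsc{Propagate}. Otherwise run \textsc{Fallback}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Correctness.} If \textsc{Certify} accepts, then $G[W]$ is uniquely colorable by Lemma~\ref{lem:unique}, with classes $C_i\supseteq D_i$. Lemma~\ref{lem:prop}(a) then shows that the output is proper. In all other cases Lemma~\ref{lem:fallback} applies.

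\emph{Runtime.} By Lemma~\ref{lem:transfer} we may work under $\cP$. Let $\mathcal E$ be the event that $A$ is balanced on $V_0$, \textsc{Seeds} returns the sets $A_i\cap V_0$, \textsc{Propagate} on these sets returns $A$, and \textsc{Certify} accepts $(A_i\cap W)_i$. By Lemmas~\ref{lem:balance}, \ref{lem:seeds}, \ref{lem:prop}(b) and~\ref{lem:certify}, $\mathcal E$ holds w.o.p.

On $\mathcal E$, the actual run of \textsc{Propagate} is the run analyzed in Lemma~\ref{lem:prop}(b), up to the names of the colors. So it contributes $O(nk)$ to the expected time. Off $\mathcal E$ it takes time $O(nk\ell)$, which contributes $o(1)$. \textsc{Seeds} and \textsc{Certify} take time $O(n+k^{2\omega+\eps})$ by~\eqref{eq:absorb}. \textsc{Fallback} contributes at most
\[\E[T\one_{\neg\mathcal E}]\le\bigl(\E[T^2]\Pr[\neg\mathcal E]\bigr)^{1/2}=o(1).\]
The total is $O(nk+k^{2\omega+\eps})$, and $2\omega=9/2$. The same accounting gives the query bound, since \textsc{Seeds} and \textsc{Certify} make $O(m^2)=O(k^4\log^2n)$ queries.
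\end{proof}

\subsection{The Randomized Algorithm}

We replace \textsc{Certify} by a test that looks for correlated rows of $M$. Put
\[\rho_{uv}=\frac1m\sum_{w\in W}M_{uw}M_{vw}\in[-1,1].\]
A \emph{scale} is a power of two $g$ with $1\le g\le25k$, and its threshold is $\theta_g=g/(25k)$. There are at most $\ell$ scales.

\begin{lemma}\label{lem:scale}
If $I$ is scattered, then for some scale $g$, at least a $1/(2g\ell)$ fraction of the ordered pairs of distinct $u,v\in I$ have $\rho_{uv}\ge\theta_g$.
\end{lemma}
\begin{proof}
By~\eqref{eq:scattered},
\[\sum_{u,v\in I}\rho_{uv}=\frac{\|M\one_I\|^2}{m}\ge\frac{(0.29h)^2|I|}{m}=0.0841\,\ell\,|I|.\]
The diagonal terms contribute at most $|I|$. So the average of $\rho_{uv}$ over distinct $u,v\in I$ is at least $0.08\ell/h=2\theta_1$. Pairs with $\rho_{uv}<\theta_1$ contribute at most $\theta_1$ to this average. Every other pair has $\rho_{uv}\in[\theta_g,2\theta_g)$ for some scale $g$. If $f_g$ is the fraction of pairs in this interval, then $\sum_g2\theta_gf_g\ge\theta_1$. Hence $2gf_g\ge1/\ell$ for some $g$.
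\end{proof}

At a large scale the correlated pairs may be rare, but each can be recognized from few columns. The test balances these two effects.

\medskip
\noindent\textbf{Procedure \textsc{Test}.} All samples are uniform and independent.
\begin{enumerate}
\item Check (G1) exactly, and fail if it does not hold.
\item For each $v\in W$ and each class $C_i\not\ni v$, sample $\ell$ vertices of $C_i$. Fail if fewer than $0.45\ell$ of them are adjacent to $v$.
\item For each scale $g$, repeat the following $g\ell^2$ times. Sample $u_1,\dots,u_k,v_1,\dots,v_k\in W$, and sample $L_g=\ell\lceil k/g\rceil^2$ columns $w\in W$. For all $a,b\in[k]$, estimate $\rho_{u_av_b}$ by the average of $M_{u_aw}M_{v_bw}$ over the sampled columns. Fail if some estimate with $u_a\ne v_b$ is at least $\theta_g/2$.
\item Accept.
\end{enumerate}

\begin{lemma}\label{lem:test}
\textsc{Test} runs in time $\tO(k^{\beta+\delta})$. On every graph and every partition of $W$ that is not good, it fails w.o.p. Under $\cP$, it accepts $(A_i\cap W)_i$ w.o.p.
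\end{lemma}
\begin{proof}
\emph{Runtime.} Steps 1 and 2 take time $O(kh^2+mk\ell)=\tO(k^3)$. Each entry of $M$ is available in constant time. Fix $g$ and let $N=\lceil k/g\rceil\le26k/g$. One repetition of Step 3 is a $k\times\ell N^2$ by $\ell N^2\times k$ product. After padding, it splits into at most $g^2\ell$ rectangular products as in Fact~\ref{fact:mm}. So the scale costs $\tO(g^3(k/g)^{\beta+\delta})$, which is $\tO(k^{\beta+\delta})$ because $\beta\ge3$.

\emph{Accuracy.} By Hoeffding's inequality, a given estimate errs by $\theta_g/4$ or more with probability at most $2e^{-L_g\theta_g^2/32}\le2e^{-\ell/20000}$. There are at most $n^2$ estimates, so w.o.p.\ none does. Likewise, w.o.p.\ every sampled fraction in Step 2 is within $0.03$ of the true fraction.

\emph{Soundness.} Suppose (G1) holds. If (G2) does not, then some true fraction in Step 2 is below $0.4/0.99<0.41$, so that step fails w.o.p. Suppose instead that $I$ is scattered, and take $g$ from Lemma~\ref{lem:scale}. In one repetition, both lists $(u_a)$ and $(v_b)$ meet $I$ with probability at least $(1-e^{-0.9})^2>1/3$. Given this, their first members in $I$ are independent and uniform in $I$. So with probability at least $1/(7g\ell)$ the repetition includes a pair of distinct vertices with $\rho_{uv}\ge\theta_g$. Some repetition does so except with probability $e^{-\ell/7}$, and an accurate estimate for that pair makes Step 3 fail.

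\emph{Completeness.} For the planted partition, Steps 1 and 2 pass w.o.p.\ by Lemmas~\ref{lem:balance} and~\ref{lem:good}. Given $A$ and $u\ne v$, the quantity $m\rho_{uv}$ is a sum of at most $m$ independent signs. Hence $\Pr[\rho_{uv}>\theta_1/4]\le e^{-m\theta_1^2/32}=e^{-\ell/20000}$. So w.o.p.\ all these correlations are at most $\theta_1/4$, and accurate estimates pass Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Run the algorithm of Theorem~\ref{thm:det} with \textsc{Test} in place of \textsc{Certify}. On a $k$-colorable input, the output can be improper only if \textsc{Test} accepts a partition that is not good. This has probability $O(n^{-20})$. The runtime analysis is unchanged, except that Lemma~\ref{lem:test} replaces $k^{2\omega+\eps}$ by $k^{\beta+\eps}$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We view algorithms as distributions over decision trees that never repeat a query.

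\subsection{Lower bounds of order $nk$}

\begin{proof}[Proof of Theorem~\ref{thm:query}(b)]
Suppose the average number of queries is at most $nk/400$, and stop the algorithm after $q=\lfloor nk/4\rfloor$ queries. By Markov's inequality and Lemma~\ref{lem:transfer}, under $\cP$ it outputs the planted partition with probability at least $0.6$.

A query $uv$ can be simulated by asking whether $A(u)=A(v)$, and tossing a coin if the answer is no. Fix all coins so that the success probability remains at least $0.6$. Omit any question whose answer is yes by transitivity from earlier answers. The result is a decision tree of depth at most $q$ with at most $n$ positive answers on each path. Its number of leaves is at most
\[\sum_{j\le n}\binom qj\le(k/2)^n(1+2/k)^q\le(k\sqrt e/2)^n.\]
For balanced class sizes, the standard bound on multinomial coefficients gives
\[\binom{n}{a_1,\dots,a_k}\ge(n+1)^{-k}\prod_i(n/a_i)^{a_i}\ge(n+1)^{-k}(k/1.01)^n.\]
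All maps $A$ with the same class sizes are equally likely. So a given balanced partition is the planted one with probability at most $k!(n+1)^k(1.01/k)^n\le(1.1/k)^n$, using $k\log n=o(n)$. By Lemma~\ref{lem:balance}, the success probability is at most $(0.55\sqrt e)^n+o(1)=o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}(c)]
Fix the coins. Let $q$ be the number of queries on $G\sim\cU$, and let $F$ be the graph on $[n]$ formed by the edges found. Deleting an edge preserves $k$-colorability. So, given the past, each query finds an edge with probability at most $1/2$, and $\E[e(F)]\le\E[q]/2$.

By Lemmas~\ref{lem:balance} and~\ref{lem:transfer}, with probability $1-o(1)$ the graph is uniquely colorable with classes $C_1,\dots,C_k$ of size at least $0.99s$. The algorithm must output these classes. Fix $i\ne j$, and suppose that $u,v\in C_i$ lie in different components of $F[C_i\cup C_j]$. Exchanging the colors $i$ and $j$ on the component of $u$ gives a proper coloring of $F+uv$. So $uv$ was queried, since otherwise the algorithm would run identically on the $k$-colorable input $F+uv$ and err.

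Call a vertex heavy if it is in at least $s/4$ queries. There are at most $8q/s$ heavy vertices. If $u\in C_i$ is not heavy, its component contains more than half of $C_i$. So all such vertices of $C_i$ lie in one component, and likewise for $C_j$. The number of components of $F[C_i\cup C_j]$ is therefore at most $2$ plus its number of heavy vertices. Summing over $i<j$ gives
\[e(F)\ge(k-1)n-k^2-8kq/s.\]
Hence $(1/2+8k^2/n)\E[q]\ge(1-o(1))((k-1)n-k^2)$, and the claim follows from $k^2=o(n)$.
\end{proof}

\subsection{A quadratic lower bound}

Put
\[t=\lfloor2\log n-2\log\log n\rfloor-4,\qquad r=\lfloor(\log n)/20\rfloor,\qquad\eta=2^{-603}.\]
Since $2^{-(t-1)/2}\le8(\log n)/n$ and $1.5\log n\le t\le2\log n$,
\begin{equation}\label{eq:first}
\binom nt2^{-\binom t2}\le\Bigl(\frac{en}{t}2^{-(t-1)/2}\Bigr)^t\le16^t\le n^8.
\end{equation}
We first show that small vertex sets contain few independent $r$-sets.

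\begin{lemma}\label{lem:count}
Suppose the $n\times n$ matrix $X=(x_{uv})$ has $\|X\|\le10\sqrt n$. Then every set of at most $2\eta n$ vertices contains at most $(8\eta)^r\binom nr2^{-\binom r2}$ independent $r$-sets.
\end{lemma}
\begin{proof}
Let $\gamma=(1+1/r)/2$. Let $f(i,w)$ be the largest number of ordered independent $i$-sets inside a set of size at most $w$. We show by induction on $i\le r$ that
\[f(i,w)\le(2w)^i\gamma^{\binom i2}\qquad\text{whenever }w\ge2^in^{0.9}.\]
The case $i=0$ is trivial. Let $i\ge1$ and $|U|\le w$. A vertex $v$ with more than $\gamma w$ non-neighbors in $U\setminus\{v\}$ has $(X\one_U)_v>w/r$. As $\|X\one_U\|^2\le100nw$, there are at most $100nr^2/w\le n^{0.2}$ such vertices. Distinguishing whether the first vertex is one of them,
\[f(i,w)\le wf(i-1,\gamma w)+n^{0.2}f(i-1,w)\le(2w)^{i-1}\gamma^{\binom{i-1}2}\bigl(w\gamma^{i-1}+n^{0.2}\bigr).\]
Since $n^{0.2}\le w\gamma^{i-1}$, this completes the induction. Taking $w=2\eta n$ and using $\gamma^{\binom r2}\le e^{r/2}2^{-\binom r2}$ gives $f(r,w)\le(7\eta n)^r2^{-\binom r2}$. Finally, $r!\binom nr\ge(7n/8)^r$.
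\end{proof}

\begin{lemma}\label{lem:clique}
Suppose a deterministic algorithm makes at most $\eta^2n^2/2$ queries to $G\sim G(n,1/2)$. With probability $1-o(1)$, there is no independent $t$-set all of whose pairs are queried.
\end{lemma}
\begin{proof}
For a vertex set $S$, write $\Pr_S$ and $\E_S$ for probability and expectation in $G(n,1/2)$ conditioned on $S$ being independent. Below, $T$ ranges over $t$-sets, $R$ ranges over $r$-sets, and $\avg$ is the uniform average.

\paragraph{Lists and stopping times.}
As the algorithm runs, we maintain $n+1$ lists. For $v\in[n]$, the list $L_v$ consists of the first $\lceil\eta n\rceil$ vertices queried together with $v$, or all of them so far if there are fewer. The list $L_0$ consists of the vertices that have been in at least $\eta n$ queries. Lists only grow, and each has size at most $2\eta n$. Once $uv$ has been queried, $u\in L_v$ or $v\in L_0$.

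Let $\tau_T$ be the index of the first query after which some list contains at least $r$ vertices of $T$, with $\tau_T=\infty$ if there is none. Let $Q_T$ be the set of pairs inside $T$ among the first $\tau_T$ queries. A query adds at most two vertices to a list, so up to and including time $\tau_T$, each list contains at most $r+1$ vertices of $T$. Consequently,
\begin{equation}\label{eq:sparse}
\text{every }S\subseteq T\text{ contains at most }2(r+1)|S|\text{ pairs of }Q_T.
\end{equation}
As $2(r+1)t<\binom t2$, all pairs of $T$ can be queried only if $\tau_T<\infty$. By~\eqref{eq:first} and a union bound over $T$, it suffices to show that $\avg_T\Pr_T[\tau_T<\infty]=o(n^{-8})$.

\paragraph{Changing the measure.}
Let $\cC_R$ be the event that $R$ is contained in some list at the end of the run. For $R\subseteq T$, let $\cC_{R,T}\subseteq\cC_R$ be the event that $\tau_T<\infty$ and $R$ is contained in some list at time $\tau_T$. Define
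\[\Lambda_{R,T}=\prod_{e\in Q_T,\ e\not\subseteq R}(1+x_e),\qquad\Lambda_R=\avg_{T\supseteq R}\Lambda_{R,T}.\]
For the transcript stopped at $\tau_T$, the likelihood ratio of $\Pr_T$ to $\Pr_R$ is $\Lambda_{R,T}$. This transcript determines $\cC_{R,T}$, so $\Pr_T[\cC_{R,T}]\le\E_R[\Lambda_{R,T}\one_{\cC_R}]$. If $\tau_T<\infty$, then $\cC_{R,T}$ holds for one of the $\binom tr\le n^2$ sets $R\subseteq T$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\avg_T{\Pr}_T[\tau_T<\infty]\le n^2\avg_R\E_R[\Lambda_R\one_{\cC_R}]\le n^2\Bigl(\avg_R\E_R[\Lambda_R^2]\Bigr)^{1/2}\Bigl(\avg_R{\Pr}_R[\cC_R]\Bigr)^{1/2}.
\end{equation}

\paragraph{The second moment.}
Fix $T,T'\supseteq R$ and let $S=(T\cap T')\setminus R$. Let $J$ be the number of pairs in $Q_T\cap Q_{T'}$ that are not inside $R$. By~\eqref{eq:sparse}, $J\le r|S|+2(r+1)|S|\le4r|S|$ on every run. Since $(1+x_e)^2=2(1+x_e)$,
\[\Lambda_{R,T}\Lambda_{R,T'}=2^J\prod_{e\in Q_T\cup Q_{T'},\ e\not\subseteq R}(1+x_e).\]
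Whether a query contributes a factor to this product is decided before its answer is seen. Under $\Pr_R$ the answer to a contributing query is a uniform sign. So the product is the final value of a nonnegative martingale with mean $1$, and
\[\E_R[\Lambda_{R,T}\Lambda_{R,T'}]\le2^{4r|S|}\le n^{|S|/5}.\]
For independent uniform $T,T'\supseteq R$ we have $\Pr[|S|\ge j]\le(t^2/n)^j$. Therefore
\[\E_R[\Lambda_R^2]\le\sum_{j\ge0}(t^2n^{-4/5})^j\le2.\]

\paragraph{The probability of lying in a list.}
We have $\Pr_R[\cC_R]=2^{\binom r2}\Pr[R\text{ is independent and }\cC_R\text{ holds}]$. Apply Lemma~\ref{lem:count} to each of the $n+1$ final lists, and use Fact~\ref{fact:norm} for its hypothesis. This gives
\[\avg_R{\Pr}_R[\cC_R]\le(n+1)(8\eta)^r+2^{\binom r2}e^{-n}=O(n^{-29}).\]
So the right side of~\eqref{eq:cs} is $O(n^{-12})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
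Heckel~\cite{Heckel} proved that, with probability $1-o(1)$,
\[\chi(G(n,1/2))=\frac{n}{2\log n-2\log\log n-2+o(1)}.\]
So $G(n,1/2)$ is $k$-colorable with probability $1-o(1)$, and its total variation distance from $\cU$ is $o(1)$.

Suppose an algorithm succeeds with probability at least $2/3$ and makes at most $\eta^2n^2/200$ queries on average. Stop it, with an arbitrary output, if it tries to make more than $\eta^2n^2/2$ queries. It then properly $k$-colors $G(n,1/2)$ with probability at least $0.65$, and we may fix its coins so that this remains true.

Since $n/k\ge t$, the output has a monochromatic $t$-set $T$, which we choose as a function of the transcript. By Lemma~\ref{lem:clique}, the probability that $T$ is independent and all its pairs were queried is $o(1)$. If some pair of $T$ was not queried, then given the transcript that pair is an edge with probability $1/2$. So the output is proper with probability at most $1/2+o(1)$, a contradiction.
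\end{proof}

\end{document}
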